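\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\rlp}{\mathrm{rlp}}

\title{The homotopy theories of the category of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the model structures on the category of finite graphs present exactly the same homotopy theories as the countable model categories with finite hom-sets and pullback-stable finite colimits, and that the condition on colimits cannot be omitted. Among the resulting homotopy categories are all countable bounded lattices, the category of finite abelian groups and the stable module categories of finite groups. If infinite graphs are allowed, every combinatorial model category is presented.
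\end{abstract}

\tableofcontents

\section{Introduction}

Droz \cite{droz} constructed a model structure on the category $\G$ of finite graphs whose homotopy category is the lattice of cores, and proved that $\G$ carries a continuum of model structures with different homotopy categories. The members of this continuum are all of one kind: each collapses a family of graphs to the terminal object and leaves the other graphs alone. We ask which homotopy theories can be obtained from $\G$ altogether.

Our main result is Theorem \ref{main}. The category $\G$ has countably many objects up to isomorphism, finite hom-sets, and finite colimits that are stable under pullback. The theorem says that it is universal for these properties: any model structure on any such category has the same homotopy theory as a model structure on $\G$. Theorem \ref{further} reaches many categories whose colimits are not stable. It shows, for instance, that a poset is a homotopy category of $\G$ if and only if it is a countable bounded lattice, and that some model structures on $\G$ are stable and have nontrivial higher homotopy groups. Theorem \ref{infinite} shows that infinite graphs present all combinatorial model categories.

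These results suggest that \emph{every} countable model category with finite hom-sets might be presented on $\G$. Theorem \ref{counter} disproves this.

\subsection{Previous work}

Droz and Zakharevich extended the core model structure to all finitely bicomplete categories and gave conditions under which a reflective subcategory is a homotopy category \cite{dz1}. They also described the model structures on posets \cite{dz2}. Matsushita \cite{matsushita} presented the homotopy theories of spaces and of $\mathbb{Z}/2$-spaces on possibly infinite graphs, and Minichiello \cite{minichiello} presented that of spaces on reflexive graphs. Their structures come with explicit Quillen equivalences, whereas we only construct equivalences of $\infty$-categories. Goyal and Santhanam \cite{goyal} proved non-existence results for $\times$-homotopy equivalences. We know of no earlier description of all the homotopy theories on $\G$.

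Several of our tools are borrowed. Encoding relations by rigid gadgets goes back to Hedrl\'\i n and Pultr \cite{pt}, and Ku\v{c}era \cite{kucera} represented every category as a quotient of a concrete one. Lemma \ref{transfer} is modelled on the lifting of model structures along bifibrations \cite{roig,stanculescu}. The rigidity of the relation ``exactly one of three'', used in Lemma \ref{arrow}, is familiar from constraint satisfaction. The iteration in Lemma \ref{cases} is that of Cassidy, H\'ebert and Kelly \cite{chk}.

\subsection{Plan}

After some preliminaries (Sections \ref{graphs} and \ref{models}), we transfer model structures from finite presheaves to graphs (Section \ref{presheaves}), and from a given countable category to finite presheaves (Section \ref{systems}). We then collect the consequences (Section \ref{results}) and give the counterexample (Section \ref{obstruction}).

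\section{Categories of graphs}\label{graphs}

\subsection{Definitions}

\begin{definition}
A {\it graph} is a set with a symmetric relation, loops being allowed. We write $\G$ for the category of finite graphs and homomorphisms, $\G_\infty$ for that of all graphs, and $1$ for the terminal graph. The {\it cone} over a graph is obtained by adding an {\it apex} adjacent to all the old vertices.
\end{definition}

\begin{definition}
A category is {\it of finite type} if it has countably many isomorphism classes of objects and finite hom-sets. A finitely bicomplete category has {\it universal colimits} if all pullback functors between its slices preserve finite colimits. It satisfies the {\it chain condition} if it has no infinite sequence $\cdots\to m_2\to m_1$ of non-invertible regular monomorphisms.
\end{definition}

\subsection{Basic properties}

In a colimit of graphs, the vertex set is the colimit of the vertex sets and the edges are the images of the edges. This description is stable under pullback. So $\G$ is of finite type and has universal colimits.

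An {\it antichain} is a family of graphs with no homomorphism between two distinct members. If it has at least two members, they are loopless and not bipartite.

\begin{lemma}[Folklore]\label{antichain}
There is an infinite antichain of finite connected triangle-free graphs. Without finiteness, there are such antichains of every cardinality.
\end{lemma}
\begin{proof}
By \cite{erdos} there is a sequence of finite connected triangle-free graphs whose chromatic numbers and odd girths both increase strictly. It is an antichain. Antichains of connected graphs of any cardinality exist by \cite[Chapter IV]{pt}. To remove triangles, replace each edge by a path with three edges. The result is still an antichain: sending each subdividing vertex to the far end of its edge turns walks of length three into edges of the original graph.
\end{proof}

\section{Model categories}\label{models}

\subsection{Homotopy theories}

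As in \cite{droz}, a model category is only required to have finite limits and colimits, and factorizations need not be functorial. The {\it trivial} model structure has the isomorphisms as weak equivalences and all maps as cofibrations and fibrations. We write $\rlp(I)$ for the class of maps with the right lifting property against a class $I$.

\begin{definition}
The {\it homotopy theory} of a model category is the $\infty$-category obtained by inverting the weak equivalences. A model category is {\it presented on} a category $\C$ if some model structure on $\C$ has an equivalent homotopy theory. The two homotopy categories are then equivalent.
\end{definition}

We use the following case of the approximation theorem, applied to the subcategories of cofibrant objects.

\begin{theorem}[Cisinski {\cite[dual of Proposition 7.6.15]{cisinski}}]\label{approx}
Let $F$ be a functor between model categories that preserves the initial object, cofibrations and pushouts along cofibrations, and that preserves and reflects weak equivalences. Suppose that, for $X$ and $m$ cofibrant, every map $FX\to m$ is the image of a cofibration $X\to Z$ followed by a weak equivalence $FZ\to m$. Then $F$ induces an equivalence of homotopy theories.
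\end{theorem}

\subsection{Transferring a model structure}

\begin{lemma}[Folklore]\label{recognition}
Let $I$ and $W$ be classes of maps in a finitely bicomplete category, with $W$ closed under retracts and satisfying two-of-three. Suppose that every map factors
\begin{enumerate}
\item as a map in $I$ followed by a map in $\rlp(I)\cap W$, and
\item as a map in $I\cap W$ followed by a map in $\rlp(I\cap W)$.
\end{enumerate}
Then there is a model structure with weak equivalences $W$ whose cofibrations are the retracts of maps in $I$.
\end{lemma}
\begin{proof}
Take $\rlp(I\cap W)$ as fibrations. The retract argument gives two weak factorization systems and shows that $\rlp(I)\subset W$. If a map lies in $W$, the first map of its factorization 1 lies in $I\cap W$. So a cofibration in $W$ is a retract of a map in $I\cap W$, and a fibration in $W$ is a retract of a map in $\rlp(I)$.
\end{proof}

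\begin{lemma}\label{transfer}
Let $F:\C\to\M$ be a functor from a finitely bicomplete category to a model category, and let $\LL$ be a class of maps of $\C$. Assume that $F$ preserves the initial object, the terminal object and pushouts along maps in $\LL$. Assume that for every $f:X\to Y$ and every factorization $FX\xrightarrow{a}M\xrightarrow{q}FY$ of $Ff$ with $a$ a cofibration, there are a factorization $X\xrightarrow{i}Z\xrightarrow{p}Y$ of $f$ and a map $\mu:FZ\to M$, with $\mu\circ Fi=a$ and $q\mu=Fp$, such that:
\begin{enumerate}
\item[(T1)] $i\in\LL$, $Fi$ is a cofibration and $\mu$ is a weak equivalence;
\item[(T2)] a square $pg=kj$ with $j:A\to B$ in $\LL$ has a diagonal whenever there is a map $\delta:FB\to M$ with $\delta\circ Fj=\mu\circ Fg$ and $q\delta=Fk$.
\end{enumerate}
Then $\M$ is presented on $\C$, by a model structure whose cofibrations are retracts of maps in $\LL$.
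\end{lemma}
\begin{proof}
Let $W$ be the preimage of the weak equivalences, and let $I$ consist of the maps in $\LL$ that $F$ sends to cofibrations. If $q$ is an acyclic fibration, then $p\in\rlp(I)\cap W$. If $a$ is an acyclic cofibration and $q$ a fibration, then $i\in I\cap W$ and $p\in\rlp(I\cap W)$. So Lemma \ref{recognition} applies.

A cofibration is a retract, under its domain, of a map in $I$. Hence $F$ preserves cofibrations and pushouts along them. Given $FX\to m$, factor it as a cofibration $FX\to M$ followed by a weak equivalence, and use the hypothesis with $Y$ terminal. This verifies the last condition of Theorem \ref{approx}.
\end{proof}

\section{From graphs to presheaves}\label{presheaves}

\subsection{Relational structures}

A {\it signature} $\sigma$ is a set of symbols $\rho$, each with a nonempty set $I_\rho$ of places. It is {\it finite} if all these sets are finite. A $\sigma$-structure is a set $V$ with a subset of $V^{I_\rho}$ for each $\rho$, and morphisms preserve these relations.

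\begin{theorem}\label{relational}
If $\sigma$ is finite, every model structure on the category of finite $\sigma$-structures is presented on $\G$. For any $\sigma$, every model structure on the category of all $\sigma$-structures is presented on $\G_\infty$.
\end{theorem}
\begin{proof}
One construction proves both statements, since it yields finite graphs from finite data. We define a functor and a class $\LL$, build factorizations, compute their images, and check the lifting properties.

\medskip\noindent
{\bf Step 1.} Add to $\sigma$ a binary symbol $\approx$, which is interpreted as equality in every $\sigma$-structure. By Lemma \ref{antichain}, choose an antichain of connected triangle-free graphs consisting of $S_*$ and of $S_{\rho,i}$ for all symbols $\rho$ and places $i\in I_\rho$. Let $T$ be the cone, with apex $t$, over the disjoint union of $S_*$, $S_{\approx,0}$ and $S_{\approx,1}$.

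The {\it body} $B_\rho$ consists of the cones over the $S_{\rho,i}$, whose apexes $a_i$ are called {\it ports}, together with new vertices $b_i$ and $c$ and triangles $a_ib_ic$. The graphs $T$ and $B_\rho$ are connected and each of their edges lies in a triangle. Their only vertices with non-bipartite neighbourhoods are $t$ and the ports. Let $H_\rho$ be $B_\rho$ with a pendant path $a_id_ie_i$ attached at every port.

A {\it point} of a graph $G$ is the image of $t$ under a homomorphism $T\to G$. A {\it $\rho$-witness} for a tuple $(x_i)$ of points is a homomorphism $H_\rho\to G$ with $e_i\mapsto x_i$. Let $FG$ be the set of points modulo the equivalence relation generated by the pairs with an $\approx$-witness. The relation $\rho$ on $FG$ consists of the images $([x_i])$ of the tuples with a $\rho$-witness. This defines a functor preserving the initial and terminal objects.

There is a homomorphism $H_\approx\to T$ sending both ports and both $e_i$ to $t$. Hence $(x,x)$ has an $\approx$-witness for every point $x$. Also, every neighbour of a looped vertex $v$ is a point equivalent to $v$.

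Call $p:Z\to Y$ {\it rich} if the following conditions hold.
\begin{enumerate}
\item[(R1)] If $\tau:T\to Y$ and $m\in FZ$ satisfy $Fp(m)=[\tau t]$, then $\tau$ has a lift $\tau'$ with $[\tau't]=m$.
\item[(R2)] For each point $x$ of $Z$ and each neighbour $y$ of $px$, one can choose a neighbour $h(x,y)$ of $x$ above $y$ with the following property. If $([x_i])$ satisfies $\rho$ in $FZ$, every $\rho$-witness $\kappa$ for $(px_i)$ lifts to a witness for $(x_i)$ with $d_i\mapsto h(x_i,\kappa d_i)$.
\end{enumerate}
Let $\LL$ be the class of maps $j$ such that, for every square from $j$ to a rich map, every diagonal of the image of the square under $F$ is the image of a diagonal.

\medskip\noindent
{\bf Step 2.} Let $f:X\to Y$ and let $FX\xrightarrow{a}M\xrightarrow{q}FY$ be any factorization of $Ff$. We enlarge $X$ to a graph $Z$ with a map $p$ to $Y$, and give certain vertices $x$ a value $\mu(x)\in M$ with $q\mu(x)=[px]$. A point $x$ of $X$ has value $a[x]$.
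\begin{enumerate}
\item For each $\tau:T\to Y$ and each $m\in M$ with $qm=[\tau t]$, add a disjoint copy of $T$, mapped by $\tau$. Its apex has value $m$.
\item For each vertex $x$ with a value and each neighbour $y$ of $px$, add a pendant vertex $h(x,y)$ adjacent to $x$ and mapped to $y$. We call it a {\it hub} with {\it base} $x$. A hub whose base is looped is called a {\it shadow}, and it receives the value of its base. Add hubs $h(x,y)$ for the shadows $x$ as well. Shadows have no loops, so the process stops here.
\item For each $\rho$, each tuple $(x_i)$ whose values satisfy $\rho$ in $M$, and each $\rho$-witness $\kappa$ for $(px_i)$, add a copy of $B_\rho$ mapped by $\kappa$, and join its port $a_i$ to $h(x_i,\kappa d_i)$.
\end{enumerate}
Let $X^+$ be the subgraph induced by $X$ and the shadows. Sending shadows to their bases is a retraction $X^+\to X$ that preserves values.

\medskip\noindent
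{\bf Step 3.} We show that $\mu$ induces an isomorphism $FZ\to M$. Ports are pairwise non-adjacent and each is joined to a single hub. So the only closed walks of length three through a hub consist of a shadow and twice its base. Consequently, a homomorphism from $T$ or $B_\rho$ to $Z$ lands in $X^+$, in one new cone or in one new body. Using the retraction and the antichain property, we see that the points of $Z$ are exactly the vertices with a value.

Consider a $\rho$-witness in $Z$. We claim that the values of its tuple satisfy $\rho$.
\begin{itemize}
\item Suppose that $B_\rho$ lands in a new body. By the antichain property, this body has type $\rho$ and each port goes to the corresponding port. The only point reached from a port by a walk of length two is the base of its hub. So the tuple is the one for which the body was added.
\item Suppose that $B_\rho$ lands in a new cone. Then $\rho$ is $\approx$ and both ports go to the apex. The only point reached from the apex by a walk of length two is the apex itself, so the two values are equal.
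\item Suppose that $B_\rho$ lands in $X^+$. A walk of length two from a vertex of $X^+$ to a point either stays in $X^+$ or returns to its start. In the second case we may reroute it inside $X^+$. Applying the retraction gives a witness in $X$ for a tuple with the same values.
\end{itemize}
So $\mu:FZ\to M$ is a morphism.

For each point $y$ of $Y$ and each $m$ with $qm=[y]$, there is an apex above $y$ with value $m$. Hence $\mu$ is surjective. If $(m_i)$ satisfies $\rho$, then $(qm_i)$ is represented by a tuple with a witness in $Y$. This witness lifts to one for apexes with values $m_i$, so $(m_i)$ comes from a related tuple of $FZ$. Finally, let $\mu(x)=\mu(x')$. Then $px$ and $px'$ are joined by a nonempty chain of $\approx$-witnesses. Lift the intermediate points to apexes of value $\mu(x)$. The witnesses then lift as well, so $[x]=[x']$.

Thus $\mu$ is an isomorphism, and $p$ is rich by construction.

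\medskip\noindent
{\bf Step 4.} We show that $i:X\to Z$ is in $\LL$. Take a square from $i$ to a rich map $Z'\to Y'$, with bottom map $k$, and a diagonal $\delta:FZ\to FZ'$. We extend the top map to $\ell:Z\to Z'$, keeping $[\ell x]=\delta[x]$ for all points $x$. The new cones lift by (R1). A hub $w$ with base $x$ is sent to the vertex $h(\ell x,kw)$ of $Z'$. If $w$ is a shadow, then $\ell x$ is looped, so $\ell w$ is a point equivalent to $\ell x$, and the hubs of $w$ can be treated in the same way. The new bodies lift by (R2). This proves (T1), and (T2) holds because $p$ is rich.

It remains to see that $F$ preserves a pushout $P=G\cup_AB$ along a map $A\to B$ in $\LL$. Let $M=FG\cup_{FA}FB$, with its comparison map $q:M\to FP$. Step 2 factors $G\to P$ through a rich map $Z\to P$ with $FZ=M$. The canonical map $FB\to M$ comes from a diagonal $B\to Z$. Together with $G\to Z$, this gives a section $s:P\to Z$, and $Fs$ is inverse to $q$. Lemma \ref{transfer} now applies.
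\end{proof}

\subsection{Presheaves}

\begin{theorem}\label{presheaf}
A model structure on the finite presheaves over a finite category is presented on $\G$ if its cofibrations are monomorphisms. The same holds, with $\G_\infty$ in place of $\G$, for all presheaves over a small category.
\end{theorem}
\begin{proof}
For each object $d$ of the indexing category, take a symbol $\rho_d$ whose places are the maps with codomain $d$. For a structure $G$, let $RG(d)$ be the set of tuples $\phi$ such that $\phi(v\circ-)$ satisfies $\rho_{d'}$ for every $v:d'\to d$. The functor $R$ preserves the initial and terminal objects. It has a left adjoint $L$, where $LA$ is the set of all elements of $A$, and $\rho_d$ consists of the tuples $(v^*a)_v$ for $a\in A(d)$.

Let $\LL$ be the class of pushouts of maps $LA\to LB$ with $A\to B$ a monomorphism. Passing from $G$ to $G\cup_{LA}LB$ adds one element and one tuple for each $b\in B\setminus A$. These tuples are new and distinct, because their value at the identity is $b$. Therefore
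\[
R(G\cup_{LA}LB)=RG\cup_AB .
\]
In particular, $R$ preserves pushouts along $\LL$. Given $RX\to M\to RY$ with the first map a monomorphism, the structure $Z=X\cup_{LRX}LM$ has $RZ=M$, and (T2) follows by adjunction. We conclude by Lemma \ref{transfer} and Theorem \ref{relational}.
\end{proof}

\section{From presheaves to categories of finite type}\label{systems}

Throughout this section, $\M$ is a finitely bicomplete category of finite type, which we take to be skeletal. We fix an antichain of finite graphs $S_u$ indexed by the morphisms $u$ of $\M$. Our aim is to encode all of $\M$ in a single category of finite presheaves.

\subsection{Systems and their diagrams}

\begin{definition}
A {\it system} consists of finite sets of vertices $V$, triples $R$, arcs $E$, left marks $U_0$ and right marks $U_1$, with maps $R\to V^3$, $E\to V^2$, $U_0\to V$ and $U_1\to V$. A {\it colouring} is a function $f:V\to\{0,1\}$ whose three values on each triple add up to $1$. A morphism $u$ of $\M$ is a {\it label} of $f$ if the digraph induced on $f^{-1}(1)$ has a homomorphism to $S_u$.
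\end{definition}

By a {\it diagram} we mean a directed multigraph without isolated nodes, whose arrows go from {\it left} nodes to {\it right} nodes, and whose nodes and arrows are compatibly labelled by objects and morphisms of $\M$. Maps of diagrams preserve sides and labels.

A system $K$ has a diagram $D(K)$. It has one arrow for each pair $(f,u)$ consisting of a colouring and one of its labels. This arrow is labelled $u$ and goes from the left node $(f|_{U_0},\operatorname{dom}u)$ to the right node $(f|_{U_1},\operatorname{cod}u)$. Pulling back colourings makes $D$ a contravariant functor.

Call $K$ {\it good} if its vertices are connected by its triples, it has at least one triple, one loop and one mark of each kind, and $D(K)$ is finite. For good $K$, let $\Phi K\in\M$ be the limit of $D(K)$, with projection $\pi_\nu$ at the node $\nu$. Then $\Phi$ is a covariant functor on good systems.

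\begin{lemma}\label{arrow}
Let $K$ be good and let $D'$ be a finite diagram containing $D(K)$. There are a good system $K'$ and a map $K'\to K$ that induces the inclusion $D(K)\subset D'\cong D(K')$. Moreover, for any good $O$ and any $g:O\to K$, every extension of $D(g)$ to a map $D'\to D(O)$ is induced by a lift $O\to K'$ of $g$.
\end{lemma}
\begin{proof}
By induction, we may assume that $D'$ has one additional arrow, labelled $u$. Let $B$ consist of $0$ and the vertices of $S_u$, and let $\epsilon:B\to\{0,1\}$ vanish only at $0$. The system $K'$ is defined as follows.
\begin{itemize}
\item Its vertex set is $V\times B$.
\item A triple is a triple of $K$ together with three elements of $B$, exactly one of which is nonzero.
\item An arc is an arc of $K$ together with a pair in $B^2$ that contains $0$ or is an edge of $S_u$.
\item If the source of the new arrow is a new node, the left marks are all of $U_0\times B$. If it is an old node given by $\xi:U_0\to\{0,1\}$, they are the pairs $(x,b)$ with $\epsilon(b)=\xi(x)$. The right marks are defined in the same way from the target.
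\end{itemize}
This system is connected by its triples and has a loop and marks of both kinds.

Let $f'$ be a colouring of $K'$. For a triple $(x,y,z)$ of $K$, put $c=f'(x,0)+f'(y,0)+f'(z,0)$. For every $s\neq0$ we have $f'(x,s)-f'(x,0)=1-c$, and likewise for $y$ and $z$. By connectedness, this difference is a constant $\delta$ independent of the vertex and of $s$. If $\delta=-1$, then $c=3$, which contradicts $\delta=1-c$. If $\delta=0$, then $f'$ is pulled back from a colouring of $K$. If $\delta=1$, then $f'=\epsilon$. So $K'$ has exactly one new colouring.

For an old colouring $f$, the digraph on $f^{-1}(1)\times B$ projects to the digraph on $f^{-1}(1)$ and contains a copy of it. So the labels of $f$ are unchanged. The digraph on which $\epsilon=1$ projects to $S_u$ and, as $K$ has a loop, contains a copy of $S_u$. So the only label of $\epsilon$ is $u$.

The marks of $K'$ map onto those of $K$, so distinct old nodes stay distinct. The restriction of $\epsilon$ to the left marks is the pullback of $\xi$ if the source is old. Otherwise it is not pulled back from $U_0$, and so it gives a new node. The same holds on the right. Hence $D(K')\cong D'$.

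Suppose that an extension of $D(g)$ sends the new arrow to $(f,u)$. Map the vertices of $O$ to $B$ by sending $f^{-1}(0)$ to $0$ and using a homomorphism to $S_u$ on $f^{-1}(1)$. Paired with $g$, this is the required lift.
\end{proof}

\subsection{Test systems}

\begin{lemma}\label{test}
There is a sequence $O_1,O_2,\dots$ of good systems with the following property. Given a good $K$ and $\alpha:m\to\Phi K$, there are arbitrarily large $t$ admitting a map $p:O_t\to K$ and an identification $\Phi O_t=m$ with $\Phi p=\alpha$, such that: for all $s\geq t$, all $g:O_s\to K$ and all $\beta:\Phi O_s\to m$ with $\alpha\beta=\Phi g$, there is a map $g':O_s\to O_t$ with $pg'=g$ and $\Phi g'=\beta$.
\end{lemma}
\begin{proof}
Write $\M$ as an increasing union of finite full subcategories $\M_n$. Call a good system $O$ {\it $n$-saturated} if two conditions hold. First, every map from $\Phi O$ to an object of $\M_n$ is the projection at some left node and at some right node. Second, whenever $u\pi_\xi=\pi_\eta$ with $u$ in $\M_n$, $\xi$ a left node and $\eta$ a right node, there is an arrow labelled $u$ from $\xi$ to $\eta$.

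Given $K$ and $\alpha$, let $n$ be so large that $\M_n$ contains $m$ and all the labels of $D(K)$. Put $\alpha_\nu=\pi_\nu\alpha$ for the nodes of $D(K)$. For each map $\phi$ from $m$ to an object of $\M_n$, add a left node and a right node, both with $\alpha_\nu=\phi$. Then add an arrow labelled $u$ from $\xi$ to $\eta$ whenever $u\alpha_\xi=\alpha_\eta$. Call the result $D'$.

The cone $(\alpha_\nu)$ is a limit cone of $D'$. Indeed, let $\xi_0$ be the new left node of $1_m$. Every right node $\eta$ receives an arrow labelled $\alpha_\eta$ from $\xi_0$. Every left node $\xi$ has an arrow labelled by an identity to a right node $\eta$ with $\alpha_\eta=\alpha_\xi$. So any cone factors uniquely through its component at $\xi_0$.

Lemma \ref{arrow} therefore gives an $n$-saturated system $K'\to K$ inducing $\alpha$. Let $O$ be $n$-saturated, and let $g:O\to K$ and $\beta:\Phi O\to m$ satisfy $\alpha\beta=\Phi g$. We extend $D(g)$ to $D'$ by sending each new node $\nu$ to a node on the same side with projection $\alpha_\nu\beta$. The necessary arrows exist by saturation. The resulting lift $O\to K'$ induces $\beta$.

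There are countably many pairs $(K,\alpha)$ up to isomorphism. List them so that each occurs infinitely often. Let $O_t$ be the system $K'$ built from the $t$-th pair, with $n=n_t$ chosen to increase with $t$. For $s\geq t$ the system $O_s$ is $n_t$-saturated, which finishes the proof.
\end{proof}

Let $\Fam(\M)$ be the category of finite families of objects of $\M$. A morphism is a function between the index sets together with morphisms between the corresponding members. This category is finitely bicomplete, and we regard objects of $\M$ as families with one member.

A {\it block} of a system is a class of vertices connected by triples, with all the triples, arcs and marks lying within it. A map of systems sends a good block into a good block. So we may define $\Phi G\in\Fam(\M)$, for any system $G$, as the family of the values of $\Phi$ on the good blocks of $G$. This functor preserves finite sums. It also preserves the terminal object, which is good and has no colouring.

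\begin{definition}
Let $q:M\to\Phi G$ be a map in $\Fam(\M)$. A {\it probe} of $(G,M)$ is a pair of maps $g:O_s\to G$ and $\beta:\Phi O_s\to M$ with $q\beta=\Phi g$. Its {\it restriction} along $h:O_r\to O_s$ is $(gh,\beta\circ\Phi h)$.
\end{definition}

By Lemma \ref{test}, each member $m$ of $M$ has a {\it generic} probe, defined on some $O_t$. Its map $\beta$ is an isomorphism onto $m$, and every probe landing in $m$ with $s\geq t$ is a restriction of it. There are finitely many probes for each $s$. Hence {\it all probes of $(G,M)$ are restrictions of finitely many of them}. Taking $\alpha$ to be an identity, we also see that every good system receives maps $h$ from $O_r$, for arbitrarily large $r$, with $\Phi h$ invertible.

\subsection{Reflexive pairs}

A {\it reflexive pair} consists of two maps $X_1\rightrightarrows X_0$, called the {\it ends}, and a common section, called the {\it degeneracy}. Let $\PP$ and $\Q$ be the categories of reflexive pairs of systems and of families. Then $\PP$ is the category of finite presheaves over a finite category, and $\Phi$ extends to a functor $\PP\to\Q$.

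An object $M$ of $\Q$ can be viewed as a functor from a finite category to $\M$. We write $|M|$ for its colimit, that is, the coequalizer of the two maps from the sum of the members of $M_1$ to the sum of the members of $M_0$. The functor $|-|$ has a right adjoint $c$, given by constant pairs, and $|cm|=m$.

\begin{definition}
A model structure on $\M$ is {\it admissible} if $\Q$ has a model structure whose cofibrations and weak equivalences are the maps that $|-|$ sends to cofibrations and to weak equivalences.
\end{definition}

In that case $\Q$ and $\M$ have the same homotopy theory, since the unit $M\to c|M|$ is a natural weak equivalence.

\begin{theorem}\label{admissible}
Every admissible model category of finite type is presented on $\G$.
\end{theorem}
\begin{proof}
We apply Lemma \ref{transfer} to $\Phi:\PP\to\Q$. Let $\LL$ consist of the inclusions $A\to B$ with
\[
B_0=A_0+C_0,\qquad B_1=A_1+C_0+C_1,
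\]
where $C_0$ and $C_1$ are finite sums of systems $O_s$ and the degeneracy is the evident one. Since $\Phi$ preserves sums, it preserves pushouts along these maps. They are monomorphisms, so Theorem \ref{presheaf} will finish the proof.

\medskip\noindent
{\bf Step 1.} Take $X\to Y$ and a factorization $\Phi X\to M\to\Phi Y$. We construct $X\to Z$ in $\LL$, together with $p:Z\to Y$ and $\mu:\Phi Z\to M$. A {\it lift} of a probe $(g,\beta)$ of $(Y_i,M_i)$ is a map $z:O_s\to Z_i$ with $pz=g$ and $\mu\circ\Phi z=\beta$. We shall arrange that:
\begin{enumerate}
\item[(P1)] every probe of $(Y_0,M_0)$ has a lift;
\item[(P2)] given a probe of $(Y_1,M_1)$ and lifts of its two ends, the probe has a lift with these ends.
\end{enumerate}
Choose finitely many probes of $(Y_0,M_0)$ of which all others are restrictions. Let $C_0$ be the sum of their domains and put $Z_0=X_0+C_0$. This gives (P1). Next, form
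\[
G=Y_1\times_{Y_0\times Y_0}(Z_0\times Z_0),\qquad N=\Phi G\times_{\Phi Y_1\times M_0\times M_0}M_1 .
\]
A probe of $(G,N)$ is exactly a probe of $(Y_1,M_1)$ with lifts of its ends. Choose finitely many of these of which all others are restrictions, and let $C_1$ be the sum of their domains. Then $Z_1=X_1+C_0+C_1$ satisfies (P2).

Condition (T2) follows: lift first the summands added to $A_0$, by (P1), and then the remaining summands added to $A_1$, by (P2).

\medskip\noindent
{\bf Step 2.} To obtain (T1), it suffices to show that $|\mu|$ is an isomorphism. By (P1) and (P2), the generic probes lift, so $\mu_0$ and $\mu_1$ have sections. It is therefore enough to show that any map $\gamma:\Phi Z_0\to w$, with $w\in\M$, that coequalizes the ends of $\Phi Z_1$ factors through $\mu_0$.

Let $P=(g,\beta)$ be a probe of $(Y_0,M_0)$ defined on $O_s$. By (P2), applied to the degeneracy of $P$, any two lifts $z$ and $z'$ of $P$ are the ends of a map to $Z_1$. So $\gamma_P=\gamma\circ\Phi z$ depends only on $P$, and it is compatible with restriction. Define $\bar\gamma:M_0\to w$ on each member as $\gamma_P$ for the generic probe $P$ of that member.

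Now let $P$ be arbitrary, and restrict it along a map $h:O_r\to O_s$ with $r$ large and $\Phi h$ invertible. The result is a restriction of a generic probe. Hence $\gamma_P\circ\Phi h=\bar\gamma\beta\circ\Phi h$, and so $\gamma_P=\bar\gamma\beta$. Finally, every member of $\Phi Z_0$ is the isomorphic image of $\Phi z$ for some $z:O_r\to Z_0$. This $z$ is a lift of the probe $(pz,\mu\circ\Phi z)$. It follows that $\gamma=\bar\gamma\mu_0$.
\end{proof}

\begin{lemma}\label{cases}
A model structure on $\M$ is admissible in each of the following cases.
\begin{enumerate}
\item[(a)] $\M$ has universal colimits.
\item[(b)] $\M$ satisfies the chain condition and the model structure is trivial.
\item[(c)] $\M$ is abelian and all fibrations are epimorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ and $W$ be the preimages under $|-|$ of the cofibrations and the weak equivalences. We verify the hypotheses of Lemma \ref{recognition} for a map $X\to Y$ of $\Q$. For $m\to|Y|$, write $Y[m]=Y\times_{c|Y|}cm$. It has the same index sets as $Y$, and its members are the pullbacks of those of $Y$. By adjunction, $Y[m]\to Y$ lies in $\rlp(I\cap W)$ if $m\to|Y|$ is a fibration, and in $\rlp(I)$ if it is an acyclic fibration.

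(a) Here $|Y[m]|=m$. So each of the two factorizations $|X|\to m\to|Y|$ in $\M$ yields the corresponding factorization $X\to Y[m]\to Y$.

(b) Only the second factorization needs a proof. Put $Y^0=Y$ and $Y^{k+1}=Y^k[\,|X|\,]$, using at each stage the induced map $X\to Y^k$. Each $Y^k\to Y$ lies in $\rlp(I\cap W)$. For $k\geq1$, the map $|X|\to|Y^k|$ is a split monomorphism, so $Y^{k+1}\to Y^k$ is a regular monomorphism at each of the finitely many indices. By the chain condition, it is invertible for large $k$. The unit $Y^k\to c|Y^k|$ then factors through $c|X|$. So $|X|\to|Y^k|$ is also a split epimorphism, and hence invertible.

(c) Write $Y$ as a sum of objects $Y_{(j)}$ with connected indexing categories, and decompose $X$ accordingly. Factor $|X_{(j)}|\to m_j\to|Y_{(j)}|$ in either of the two ways, and let $N$ be the kernel of the second map. Each member of $Y_{(j)}[m_j]$ is an extension by $N$ of a member of $Y_{(j)}$. Taking the connected colimit gives an exact sequence
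\[
N\to|Y_{(j)}[m_j]|\to|Y_{(j)}|\to0 .
\]
Comparison with $0\to N\to m_j\to|Y_{(j)}|\to0$ shows that $|Y_{(j)}[m_j]|=m_j$.

We factor $X\to Y$ through the sum of the $Y_{(j)}[m_j]$. Direct sums preserve cofibrations, acyclic cofibrations and acyclic fibrations, so the two factors have the required images in $\M$. A lifting problem decomposes according to $j$, and a direct summand of an (acyclic) cofibration is again one. So the second factor has the required lifting property.
\end{proof}

\section{The homotopy theories presented by graphs}\label{results}

\begin{theorem}\label{main}
An $\infty$-category is the homotopy theory of a model structure on $\G$ if and only if it is the homotopy theory of a model category of finite type with universal colimits.
\end{theorem}
\begin{proof}
The category $\G$ is itself of finite type and has universal colimits. The converse is Theorem \ref{admissible} together with Lemma \ref{cases}(a).
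\end{proof}

\begin{theorem}\label{further}
A finitely bicomplete category that has universal colimits or satisfies the chain condition is equivalent to the homotopy category of a model structure on $\G$ if and only if it is of finite type. Moreover, every model structure on an abelian category of finite type whose fibrations are epimorphisms is presented on $\G$.
\end{theorem}
\begin{proof}
The hom-sets of a homotopy category are quotients of hom-sets of the model category. So every homotopy category of $\G$ is of finite type. The rest follows from Theorem \ref{admissible} and Lemma \ref{cases}, with the trivial model structure for the first statement.
\end{proof}

\begin{corollary}\label{lattices}
A poset is equivalent to the homotopy category of a model structure on $\G$ if and only if it is a countable lattice with a least and a greatest element.
\end{corollary}
\begin{proof}
Homotopy categories have finite products and coproducts. Conversely, in a poset all regular monomorphisms are invertible.
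\end{proof}

There is a continuum of non-isomorphic countable bounded chains. So the count of \cite{droz} is already attained by totally ordered homotopy categories.

The chain condition holds whenever each object has finitely many subobjects. Hence the categories of finite abelian groups, of finite posets and of finite topological spaces are homotopy categories of $\G$, and so is $\G^{op}$. For a finite group $\Gamma$, the stable model structure on $\mathbb{F}_p\Gamma$-modules \cite[Section 2.2]{hovey} restricts to finite modules, and its fibrations are the epimorphisms. So the stable module category is presented on $\G$ together with its mapping spaces. For $\Gamma=\mathbb{Z}/p$, the space of endomorphisms of $\mathbb{F}_p$ has nonzero homotopy groups in all degrees.

\begin{theorem}\label{infinite}
Every combinatorial model category is presented on $\G_\infty$.
\end{theorem}
\begin{proof}
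Dugger \cite{dugger} proved that such a model category is Quillen equivalent to a left Bousfield localization of the projective model structure on simplicial presheaves over a small category. The underlying category is a presheaf category and the cofibrations are monomorphisms. So Theorem \ref{presheaf} applies.
\end{proof}

\section{A homotopy theory that does not occur}\label{obstruction}

A graph that maps to $1+1$ splits as a sum. This restricts the homotopy theories of $\G$ in a way that finiteness alone does not.

\begin{lemma}\label{interpolation}
Let $x$ and $u$ be objects in the homotopy theory of a model structure on $\G$. Let $t_n$ be the limit of the objects $x\sqcup\coprod_Ju$ over the nonempty subsets $J\subset\{0,\dots,n\}$. There is a morphism $x\to z$ such that, in the homotopy category:
\begin{enumerate}
\item[(i)] $x\to z$ factors through every $x\to z'$ for which $x\sqcup u\to z'\sqcup u$ is invertible;
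\item[(ii)] each canonical map $x\to t_n$ factors through $x\to z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose cofibrant graphs $X$ and $U$ representing $x$ and $u$. Factor $X+U\to1+1$ as an acyclic cofibration $X+U\to Z+Z''$ followed by a fibration, where $Z$ and $Z''$ are the parts above the two vertices. Let $x\to z$ be the class of $X\to Z$.

For (i), represent $x\to z'$ by a cofibration $X\to Z'$. Then $X+U\to Z'+U$ is an acyclic cofibration. Lifting it against $Z+Z''\to1+1$ gives a map $Z'\to Z$ under $X$.

For (ii), we first show that $X\to Z$ lifts against any fibration $E\to B$ for which $B$ is fibrant and there is a map $U\to E$. In a lifting problem, the composite $X+U\to E\to B$ extends to $Z+Z''$, because $B$ is fibrant. Keep the restriction of this extension to $Z''$, and use the given map on $Z$. We obtain a lifting problem for $X+U\to Z+Z''$, whose solution we restrict to $Z$.

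Now let $(E_J)$ be a Reedy fibrant replacement of the diagram $J\mapsto X+\coprod_JU$. Its limit represents $t_n$. The map from this limit to $1$ is a composite of pullbacks of the matching maps of the $E_J$. These are fibrations with fibrant codomains, and $U$ maps to every $E_J$. So the map from $X$ to the limit extends to $Z$.
\end{proof}

\begin{theorem}\label{counter}
There is a model category of finite type that is not presented on $\G$.
\end{theorem}
\begin{proof}
We construct a model category $\N$ in which the dual of Lemma \ref{interpolation} fails. Its opposite is then the required example.

\medskip\noindent
{\bf Step 1.} Let $\Gamma=\{1,\gamma\}$ be the group of order two and let $k=\mathbb{F}_2$. For a finite $\Gamma$-set $S$, consider the bounded chain complexes of $\Gamma$-equivariant families $(C_s)_{s\in S}$ of finite-dimensional $k$-vector spaces. They form a model category with the chain homotopy equivalences, the degreewise split monomorphisms and the degreewise split epimorphisms, all homotopies and splittings being equivariant. For $f:S\to S'$, the pullback $f^*$ and its left adjoint $f_!$ are additive, so they form a Quillen adjunction.

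The objects of $\N$ are the pairs $(S,C)$. A morphism consists of $f:S\to S'$ and $\phi:C\to f^*C'$. It is a fibration if $\phi$ is one, a cofibration if its adjoint $f_!C\to C'$ is one, and a weak equivalence if $f$ is bijective and $\phi$ is a weak equivalence. This is a model structure, because lifting and factorization problems can be solved over a single $\Gamma$-set; it is a special case of \cite{stanculescu}. The category $\N$ is of finite type. All its objects are fibrant and cofibrant, and two maps are homotopic when they have the same $f$ and chain homotopic $\phi$.

\medskip\noindent
{\bf Step 2.} Let $x=(*,k)$, with $k$ in degree $0$, and let $u=(\Gamma,0)$. Then $x\times u^J=(\Gamma^J,k)$. We compute the homotopy colimit $t_n$ of these objects for $n\geq1$.

Let $\Pi$ be the poset of pairs $(J,g)$, with $J\subset\{0,\dots,n\}$ nonempty and $g\in\Gamma^J$, ordered by extension. It is the face poset of the boundary of a cross-polytope, so its order complex is an $n$-sphere. Replace the member $k$ at $(J,g)$ by the chain complex of the contractible poset $\Pi_{\geq(J,g)}$. The latching maps are then the inclusions of the chains of $\Pi_{>(J,g)}$, so this is a Reedy cofibrant replacement. Its colimit is $t_n=(*,C_*\Pi)$, which maps to $x$ by the augmentation.

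\medskip\noindent
{\bf Step 3.} Suppose that $z=(S,C)\to x$ satisfies the duals of (i) and (ii). Choose $n\geq1$ such that $C$ vanishes in degree $n$. Let $P$ be the complex with $k\Gamma$ in degrees $0,\dots,n$ and differentials $1+\gamma$. Let $P'$ be $P$ with the kernel of its top differential added in degree $n+1$. Then $P'$ is a bounded resolution of $k$. For $z'=(*,P')$, the map $z'\times u\to x\times u$ is a weak equivalence, since over a free orbit it is a quasi-isomorphism of complexes of vector spaces.

We therefore have maps $t_n\to z\to z'$ over $x$ in the homotopy category. As $C_*\Pi$ has no reduced homology below degree $n$, there is also a chain map $P\to C_*\Pi$ over $k$. The composite is an equivariant chain map
\[
P\to C_*\Pi\to C_s\to P'
\]
over $k$, for some fixed point $s\in S$. It vanishes in degree $n$. Since $P$ is free and $P'$ is a resolution, it is also homotopic to the inclusion.

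The augmentation $k\Gamma\to k$, placed in degree $n$, defines a chain map $P'\to k[n]$. It follows that its restriction to $P$ is null-homotopic. So the augmentation factors as multiplication by $1+\gamma$ followed by an equivariant map $k\Gamma\to k$. Every such composite is zero, which is a contradiction.
\end{proof}

\begin{remark}
The counterexample relies on higher homotopy. In an ordinary category the tower $(t_n)$ is constant from $n=1$ on, and $z=t_1$ satisfies Lemma \ref{interpolation}. We have not been able to decide whether every finitely bicomplete category of finite type is a homotopy category of $\G$. By Theorem \ref{further}, an exception would have to violate the chain condition and have colimits that are not universal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{chk} C.~Cassidy, M.~H\'ebert and G.~M.~Kelly, Reflective subcategories, localizations and factorization systems, \emph{J. Austral. Math. Soc. Ser. A} 38 (1985), 287--329.

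\bibitem{cisinski} D.-C.~Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.

\bibitem{droz} J.-M.~Droz, Quillen model structures on the category of graphs, \emph{Homology Homotopy Appl.} 14 (2012), no.~2, 265--284.

\bibitem{dz1} J.-M.~Droz and I.~Zakharevich, Model categories with simple homotopy categories, arXiv:1312.4245.

\bibitem{dz2} J.-M.~Droz and I.~Zakharevich, Extending to a model structure is not a first-order property, arXiv:1410.6127.

\bibitem{dugger} D.~Dugger, Combinatorial model categories have presentations, \emph{Adv. Math.} 164 (2001), 177--201.

\bibitem{erdos} P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{goyal} S.~Goyal and R.~Santhanam, (Lack of) model structures on the category of graphs, arXiv:1902.09182.

\bibitem{hovey} M.~Hovey, \emph{Model Categories}, American Mathematical Society, 1999.

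\bibitem{kucera} L.~Ku\v{c}era, Every category is a factorization of a concrete one, \emph{J. Pure Appl. Algebra} 1 (1971), 373--376.

\bibitem{matsushita} T.~Matsushita, Box complexes and homotopy theory of graphs, arXiv:1605.06222.

\bibitem{minichiello} E.~Minichiello, Thomason-type model structures on simplicial complexes and graphs, arXiv:2508.08195.

\bibitem{pt} A.~Pultr and V.~Trnkov\'a, \emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}, North-Holland, 1980.

\bibitem{roig} A.~Roig, Model category structures in bifibred categories, \emph{J. Pure Appl. Algebra} 95 (1994), 203--223.

\bibitem{stanculescu} A.~E.~Stanculescu, Bifibrations and weak factorisation systems, \emph{Appl. Categ. Structures} 20 (2012), 19--30.

\end{thebibliography}

\end{document}
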